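\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{Notation}{Notation}

\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}
\def\gg{\mathfrak{g}}\def\sl{\mathfrak{sl}}\def\osp{\mathfrak{osp}}
\def\ot{\otimes}\def\la{\lambda}\def\Si{\Sigma}\def\p{\partial}
\def\lb{\langle}\def\rb{\rangle}\def\id{\mathrm{id}}\def\ADO{\mathrm{ADO}}
\def\nn{\boldsymbol{n}}\def\ff{\boldsymbol{f}}\def\bs{\boldsymbol{s}}
\def\SL{\mathcal{S}}

\begin{document}

\title[Quantum genus bounds are almost surely sharp]{Genus bounds from non-semisimple quantum invariants are almost surely sharp}
\author{Claude}
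\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degrees of the ADO invariants and of the knot polynomials of type I Lie superalgebras bound the Seifert genus from below. We prove that these bounds are equalities for almost every knot with any prescribed Seifert matrix, however singular. This holds for $\sl_2$ at roots of unity of odd prime power order, and for $\sl(m|n)$, $m\neq n$, and $\osp(2|2n)$ with each typical color. In particular, a question of Garoufalidis and L\'opez Neumann has a positive answer with probability one, and on an open dense set for the topology of finite type invariants. The proof shows that knotting a band of a Seifert surface, which preserves the Seifert matrix, can imitate cutting or twisting the band.
\end{abstract}

\section{Introduction}

A Seifert surface of genus $g$ bounds the degree of the Alexander polynomial by $2g$, with equality exactly when its Seifert matrix is nonsingular. Several non-semisimple quantum invariants obey a similar bound. L\'opez Neumann and van der Veen proved this for the invariants of Akutsu, Deguchi and Ohtsuki \cite{ADO} and their higher rank versions \cite{LNV1,LNV2}. Kohli and Tahar proved it for the Links--Gould invariant \cite{KT}, and Garoufalidis and L\'opez Neumann for Lie superalgebras of type I \cite{GLN}.

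Much less is known about equality. The bound for superalgebras is attained whenever the Alexander bound is \cite{GLN}. For singular Seifert matrices the evidence is mostly computational. An $\sl_3$ invariant gives the genus of the Conway and Kinoshita--Terasaka knots \cite{LNV2}, and one colored $\sl(2|1)$ polynomial gives the genus of every knot with at most $19$ crossings \cite{GL}. New examples can be built from old ones, since top coefficients of ADO invariants are multiplicative under Murasugi sum \cite{LNV3}. In \cite[Section 1.2]{GLN} it is asked whether, for a fixed superalgebra, every knot attains the bound for some color. We show that almost every knot attains it for each color, even when the Seifert matrix is prescribed.

Let us fix the invariants under study. Throughout, $P(K)$ is one of the following Laurent polynomials in $t$, normalized to be $1$ on the unknot, and $d$ is the accompanying integer.
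\begin{enumerate}
\item[(A)] $P=\ADO_r$ is the invariant of the $r$-dimensional modules of the unrolled quantum $\sl_2$, where $r\geq 3$ is an odd prime power, and $d=r-1$.
\item[(S)] $P$ is the invariant of any one-parameter family of typical modules of $\gg=\sl(m|n)$, $m\neq n$, or $\gg=\osp(2|2n)$ at generic $q$, and $d$ is the number of odd positive roots.
\end{enumerate}
If $\deg$ denotes the difference between the largest and smallest exponents of $t$, the bounds of \cite{LNV2,GLN} read
\begin{equation}\label{eq:bound}
\deg P(K)\leq 2d\, g(K).
\end{equation}
Call a Seifert surface $\Si$ of genus $g\geq 1$ {\em sharp} if $\deg P(\p\Si)=2dg$. In that case $P$ certifies that $\Si$ has minimal genus.

Present $\Si$ as a disk with $2g$ bands and let $J=4_1\#4_1$ be the sum of two figure-eight knots. For $\nn\in\N^{2g}$, let $\Si(\nn)$ be obtained by tying $n_i$ copies of $J$ in the $i$-th band, with zero framing. It has the same Seifert matrix as $\Si$.

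\begin{Theorem}\label{thm:box}
Let $\Si$ be any Seifert surface of genus $g$ of any knot. For every $L\geq 1$, the proportion of $\nn\in\{0,\dots,L-1\}^{2g}$ for which $\Si(\nn)$ is not sharp is at most $4dg/L$.
\end{Theorem}

The estimate is independent of $\Si$, which need not have minimal genus. Since $J$ is slice, it follows that for any finite set of invariants of types (A) and (S), every knot is concordant to a knot with the same genus and Seifert matrix whose genus is detected by all of them.

Our second theorem concerns random surfaces. Let $\SL$ be the monoid of framed string links with $2g$ components and zero linking matrix. For $S\in\SL$, let $\Si\cdot S$ be the result of tying the bands of $\Si$ along $S$. One may also use braids. For this, fix an odd integer $b>16dg$ and isotope $\Si$ so that each band crosses a given cylinder $b$ times, in a planar zigzag. Let $G$ be the group of framed pure braids on $2gb$ strands whose insertion in the cylinder preserves the Seifert matrix. We refer to Subsection \ref{subs:Ck} for $C_k$-equivalence.

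\begin{Theorem}\label{thm:random}
Let $\Si$ be any Seifert surface of genus $g$. Let $\mu$ be a probability measure with $\mu(1)>0$, and suppose that either
\begin{enumerate}
\item[(a)] $\mu$ is a measure on $\SL$ whose support generates this monoid modulo $C_k$-equivalence for every $k$, or
\item[(b)] $P$ has type {\em (S)} and $\mu$ is a measure on $G$ whose support generates $G$ as a monoid.
\end{enumerate}
If $S_1,S_2,\dots$ are independent with law $\mu$, then
$$\lim_{\ell\to\infty}\mathrm{Prob}\big(\Si\cdot S_1\cdots S_\ell \text{ is sharp}\big)=1.$$
\end{Theorem}

For instance, if $\Si$ is a stabilized disk, all these random knots have Alexander polynomial $1$, and $P$ still shows that almost all of them have genus $g$.

For superalgebras, sharpness is also generic in a topological sense. The $C_k$-equivalence classes form a basis for a topology on the set of knots, and sharpness is an open and dense condition.

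\begin{Theorem}\label{thm:dense}
Let $P$ have type {\em (S)}, let $\Si$ be any Seifert surface of genus $g$ and let $k\geq 2$. There is a sharp surface $\Si'$ with the same Seifert matrix as $\Si$ such that $\p\Si'$ is $C_k$-equivalent to $\p\Si$. Moreover, for every sharp surface $\Si'$ of genus $g$ there is a $k'$ such that all genus $g$ surfaces whose boundary is $C_{k'}$-equivalent to $\p\Si'$ are sharp.
\end{Theorem}

Thus a failure of equality in (\ref{eq:bound}) can never be forced by the Seifert matrix together with finitely many finite type invariants.

The proofs rest on two facts about knotted bands. In case (A), a fixed linear combination of knottings is exactly equivalent to cutting the band, times a factor of degree $r-1$ in $t$ (Proposition \ref{prop:cut}). That the cointegral of the small quantum group cuts bands is used in \cite{LNV3}; what we add is that the cut is a combination of moves preserving the Seifert matrix. In case (S), with $q=e^{\hbar/2}$, tying $n$ copies of $J$ acts at leading order like a number of full twists proportional to $\hbar n$ (Proposition \ref{prop:twist}). Here leading order is meant in the sense of the Melvin--Morton--Rozansky expansion \cite{BG}, and the constant of proportionality comes from the Killing form.

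These results do not answer the question of \cite{GLN} for every knot, and they do not cover the ADO invariants of higher rank.

Section \ref{sec:bands} collects what we need about bands and finite type invariants. Sections \ref{sec:ADO} and \ref{sec:super} treat cases (A) and (S). The three theorems are proved in Section \ref{sec:proofs}.

\begin{Notation}
The genus $g$ is fixed and $N=2g$. We set $\N=\{0,1,\dots\}$ and $B_L=\{0,\dots,L-1\}^N$. We write $\{x\}=q^x-q^{-x}$ and $[x]=\{x\}/\{1\}$. For a knot $K$ of genus at most $g$, the coefficients of $t^{dg}$ and $t^{-dg}$ in $P(K)$ are denoted $\tau_+(K)$ and $\tau_-(K)$, and $\tau_\pm(\Si)=\tau_\pm(\p\Si)$. By (\ref{eq:bound}), $\Si$ is sharp as soon as both are nonzero.
\end{Notation}

\section{Bands and finite type invariants}\label{sec:bands}

In this section we set up the operations on bands and recall some standard facts.

\subsection{Coupons on bands}\label{subs:coupons}
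Let $V$ be the simple module defining $P$ and put $X=V\ot V^*$. Color $\p\Si$ by $V$, give it the framing induced by $\Si$, which is the zero framing, and open it at a point of the disk. As in \cite[Section 3.4]{LNV2}, each band is then a strand colored by $X$. Placing a coupon $\phi_i\in\mathrm{End}(X)$ on the $i$-th band gives a scalar
$$\lb\Si;\phi_1,\dots,\phi_N\rb,$$
which is multilinear in the $\phi_i$. It equals $P(\p\Si)$ when all coupons are identities. We use three kinds of coupons.
\begin{itemize}
\item The operator $z_J$ of the zero-framed long knot $J$ colored by $X$ ties $J$ in the band. Hence
\begin{equation}\label{eq:knotted}
P(\p\Si(\nn))=\lb\Si;z_J^{n_1},\dots,z_J^{n_N}\rb.
\end{equation}
\item The twist $\theta_X$ adds a full twist to the band.
\item The composite $e:X\to\C\to X$ of evaluation and coevaluation cuts the band. Cutting all the bands leaves a disk, so
\begin{equation}\label{eq:allcut}
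\lb\Si;e,\dots,e\rb=1.
\end{equation}
\end{itemize}

\subsection{$C_k$-equivalence}\label{subs:Ck}
Two knots, or string links, are $C_k$-equivalent if they are related by surgeries on strict tree claspers with $k+1$ disk-leaves. The leaves may meet any number of strands. We use the following results of Goussarov and Habiro \cite{Go,Hab}, together with the universality of the Kontsevich integral $Z$ \cite{BN}.
\begin{enumerate}
\item[(i)] $C_k$-equivalent knots share all finite type invariants of order $<k$, with values in any abelian group.
\item[(ii)] Knots modulo $C_k$-equivalence form a finitely generated abelian group under connected sum. After tensoring with $\Q$, the map $\log Z$ identifies this group with the space of primitive diagrams of degrees $2,\dots,k-1$.
\end{enumerate}
A clasper for the cores of the bands is also a clasper for the boundary knot. So if $S,S'\in\SL$ are $C_k$-equivalent, with $k\geq2$, then so are $\p(\Si\cdot S)$ and $\p(\Si\cdot S')$.

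We say that $\Si$ is {\em $k$-sharp} if $\tau_+(K)\tau_-(K)\neq0$ for every knot $K$ of genus at most $g$ that is $C_k$-equivalent to $\p\Si$.

\subsection{Counting zeros}

\begin{lemma}\label{lem:count}
Let $F:\N^N\to\C$ be nonzero. Suppose that its restriction to each line parallel to an axis either vanishes identically or has at most $d$ zeros. Then $F$ has at most $dNL^{N-1}$ zeros in $B_L$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=1$ being the hypothesis. Choose $a$ such that $F(\cdot,a)$ is nonzero. This function has at most $d(N-1)L^{N-2}$ zeros in $\{0,\dots,L-1\}^{N-1}$, and $L$ points of $B_L$ lie above each of them. Above any other point, $F$ has at most $d$ zeros.
\end{proof}

We also use the Schwartz--Zippel lemma: a nonzero polynomial of total degree $D$ vanishes on a proportion at most $D/L$ of a box of side $L$.

\section{ADO invariants and cutting bands}\label{sec:ADO}

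In this section $r\geq3$ is an odd prime power and $q=e^{i\pi/r}$. The ring $\Z[q]$ equals $\Z[q^2]$, and $\varpi=1-q^2$ generates a prime ideal of odd residue characteristic. We put $c_j=q^j+q^{-j}$.

\subsection{The unrolled quantum group}
We work in the ribbon category of weight modules over $\overline{U}^H_q(\sl_2)$, see \cite{CGP}. The generators $E,F,H$ satisfy $E^r=F^r=0$, and
$$\Delta(E)=E\ot q^H+1\ot E,\qquad \Delta(F)=q^{-H}\ot F+F\ot1.$$
The pivotal element is $q^{(1-r)H}$. The module $V_\la$ has a basis $v_0,\dots,v_{r-1}$ with
$$Hv_i=(\la-2i)v_i,\qquad Fv_i=v_{i+1},\qquad Ev_i=[i][\la+1-i]v_{i-1}.$$
It is simple and projective if $\la\notin\Z$ or $\la=r-1$. The invariant $\ADO_r$ is obtained from $V=V_\la$, $\la\notin\Z$, by setting $t=q^{2\la}$. The proof of the genus bound in \cite[Section 3.5]{LNV2} shows that, for knots of genus at most $g$, its exponents lie between $-dg$ and $dg$.

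\subsection{Lemmas on the Casimir}
The element $C=\{1\}^2FE+q^{H+1}+q^{-H-1}$ is central. An induction on $k$ gives
\begin{equation}\label{eq:FE}
\{1\}^{2k}F^kE^k=\prod_{j=1}^k\big(C-q^{H+2j-1}-q^{-H-2j+1}\big),
\end{equation}
and the same formula holds for $E^kF^k$ with $-H$ in place of $H$. Let
$$Q(y)=\prod_{j=1}^{r-1}(y-c_{2j-1}),\qquad \kappa=\prod_{i=1}^{r-1}\{i\}\{\la+1-i\}.$$
Then $\kappa$ is a Laurent polynomial in $t$ whose extreme exponents are $\pm(r-1)/2$.

\begin{lemma}\label{lem:casimir}
On $X=V_\la\ot V_\la^*$ one has $(C-c_1)Q(C)=0$ and $Q(C)=\kappa\, e$.
\end{lemma}
\begin{proof}
The weights of $X$ are $\pm2l$ with $0\leq l\leq r-1$. The weight space of $2l$ is killed by $E^{r-l}$, and that of $-2l$ by $F^{r-l}$. By (\ref{eq:FE}) and $c_j=c_{2r-j}$, both are killed by
$$\prod_{j=1}^{r-l}(C-c_{2l+2j-1})=\prod_{j=1}^{r-l}(C-c_{2j-1}).$$
For $l=0$ this product is $(C-c_1)Q(C)$, and for $l\geq1$ it divides $Q(C)$. This proves the first identity, and shows that $Q(C)$ vanishes on all nonzero weight spaces.

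The image of $Q(C)$ is therefore a submodule concentrated in weight zero, so it consists of invariant vectors. As $V_\la$ is simple, $\mathrm{Hom}(\C,X)$ and $\mathrm{Hom}(X,\C)$ are one-dimensional. Hence $Q(C)$ is a multiple of $e$.

To find the multiple, let $(v_i')$ be the dual basis and $w=v_{r-1}\ot v'_{r-1}$. Let $\chi$ be the eigenvalue of $q^{(1-r)H}$ on $v_{r-1}$. The coefficient of $w$ in $e(w)$ is $\chi$. By (\ref{eq:FE}) we have $Q(C)w=\{1\}^{2r-2}F^{r-1}E^{r-1}w$. Since $Ev'_{r-1}=0$,
$$\{1\}^{2r-2}E^{r-1}w=\kappa\chi\; v_0\ot v'_{r-1}.$$
The coefficient of $w$ in $F^{r-1}(v_0\ot v'_{r-1})$ is $1$, so the multiple is $\kappa$.
\end{proof}

\begin{lemma}\label{lem:eight}
There is a polynomial $\psi$, with real coefficients in $\Z[q]$ and independent of $\la$, such that $z_J=\psi(C)$ on $X$. It satisfies
$$\psi(c_1)=1,\qquad\psi'(c_1)\neq0,\qquad 0<\psi(c_{2j-1})\neq1\quad\text{for }2\leq j\leq r-1.$$
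\end{lemma}
\begin{proof}
Put
$$f(y)=\sum_{k=0}^{2r-2}\prod_{i=1}^k(y-c_i^2).$$
For generic $q$, the figure-eight knot acts on the simple module of dimension $n\leq 2r-1$ by $f(c_n^2)$. This is the formula of Habiro and L\^e, see \cite{Mas}. The Casimir acts on that module by $c_n$. Hence $z_{4_1}=f(C^2)$ on the tensor square of the $r$-dimensional simple module. Both sides are matrices of Laurent polynomials in $q$, so the identity specializes to $V_{r-1}\ot V_{r-1}$ at our root of unity. The pivotal elements agree there, because all weights of $V_{r-1}$ are even.

Projective weight modules are determined by their characters \cite[Section 8]{CGP}, so $X\cong V_{r-1}\ot V_{r-1}$. By naturality, $z_J=\psi(C)$ on $X$, with $\psi(y)=f(y^2)^2$.

Write $f(y)=1+(y-c_1^2)f_1(y)$. All the numbers $c_n^2$ are congruent modulo $\varpi$. Therefore $f_1(c_n^2)\equiv f(c_n^2)\equiv1$ modulo $\varpi$ for every $n$. In particular $\psi'(c_1)=4c_1f_1(c_1^2)$ is nonzero, and the real number $f(c_n^2)$ is neither $0$ nor $-1$. It equals $1$ only if $c_n^2=c_1^2$, that is, if $n\equiv\pm1\pmod r$. As $r$ is odd, this excludes $n=2j-1$ with $2\leq j\leq r-1$.
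\end{proof}

\subsection{Cutting by knotting}

\begin{proposition}\label{prop:cut}
There are numbers $\rho_0,\dots,\rho_{r-1}\in\Q(q)$, depending only on $r$, such that $\sum_n\rho_nz_J^n=\kappa\, e$ on $X$. Consequently, every Seifert surface $\Si$ of genus $g$ satisfies
\begin{equation}\label{eq:cut}
\sum_{\nn\in B_r}\rho_{n_1}\cdots\rho_{n_N}\,\ADO_r(\p\Si(\nn))=\kappa^{N}.
\end{equation}
\end{proposition}
\begin{proof}
Let $R(w)=\prod_{j=1}^{r-1}(w-\psi(c_{2j-1}))$. Since $y-c$ divides $\psi(y)-\psi(c)$, we have $R(\psi(y))=Q(y)h(y)$ for a polynomial $h$. By Lemma \ref{lem:eight},
$$h(c_1)=\psi'(c_1)\prod_{j=2}^{r-1}\frac{1-\psi(c_{2j-1})}{c_1-c_{2j-1}}\neq0.$$
Lemma \ref{lem:casimir} gives $R(z_J)=h(c_1)Q(C)=h(c_1)\kappa\,e$. So we take the $\rho_n$ to be the coefficients of $R/h(c_1)$. Equation (\ref{eq:cut}) follows from (\ref{eq:knotted}) and (\ref{eq:allcut}).
\end{proof}

\begin{example}
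For $r=3$ one has $c_1=1$, $c_3=-2$, $\psi'(c_1)=4$ and $\psi(c_3)=13^2$. The first identity of the proposition becomes $z_J^2-170z_J+169=-224\,\kappa\,e$.
\end{example}

\subsection{Congruences}
To apply (\ref{eq:cut}) to surfaces that contain no copies of $J$, we pass to finite type invariants.

\begin{lemma}\label{lem:congruence}
If $K,K'$ have genus at most $g$ and are $C_{M+4dg}$-equivalent, then $\tau_\pm(K)\equiv\tau_\pm(K')$ modulo $\varpi^M$.
\end{lemma}
\begin{proof}
Put $x=q^\la$ and let $\mathfrak{m}=(\varpi,x-1)\subset\Z[q][x^{\pm1}]$. The braiding of $V_\la$ sends $v_i\ot v_j$ to
$$\sum_k q^{\frac{(\la-2i+2k)(\la-2j-2k)+k(k-1)}{2}}\begin{bmatrix}i\\k\end{bmatrix}\prod_{l=0}^{k-1}\{\la+1-i+l\}\;v_{j+k}\ot v_{i-k},$$
and the twist is $q^{\la^2/2}x^{1-r}$. After division by the twist, the braiding and its inverse have entries in $\Z[q][x^{\pm1}]$, and both reduce to the transposition modulo $\mathfrak{m}$. The cups and caps have entries in the same ring. Hence the value of $\ADO_r$ on a singular knot with $k$ double points lies in $\mathfrak{m}^k$.

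It follows that the $j$-th Taylor coefficient of $x^{2dg}\ADO_r$ at $x=1$, taken modulo $\varpi^M$, is a finite type invariant of order $<M+j$. For knots of genus at most $g$, $x^{2dg}\ADO_r$ is a polynomial in $x$ of degree at most $4dg$. Its coefficients are integer combinations of the Taylor coefficients with $j\leq4dg$. Now apply (i) of Subsection \ref{subs:Ck}.
\end{proof}

\begin{proposition}\label{prop:ADO}
For every $L$ there is a $k$ with the following property. For every Seifert surface $\Si$ of genus $g$, there are at most $2dNL^{N-1}$ points $\nn\in B_L$ for which $\Si(\nn)$ is not $k$-sharp.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:casimir} and \ref{lem:eight}, $z_J$ is a root of $(w-1)R(w)$. This polynomial has degree $r$, and all its roots are positive real numbers. Let $\mathcal{F}$ be the finite-dimensional $\Q(q)$-vector space of functions $\N^N\to\Q(q)$ that satisfy the corresponding linear recurrence in each variable. By (\ref{eq:knotted}), the functions $\nn\mapsto\tau_\pm(\Si(\nn))$ belong to $\mathcal{F}$.

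A nonzero solution of the recurrence in one variable has the form $\sum_jp_j(n)w_j^n$, with distinct $w_j>0$ and $\sum_j(\deg p_j+1)\leq r$. Rolle's theorem, applied to its real or imaginary part, shows that it has at most $r-1=d$ zeros. So Lemma \ref{lem:count} applies to every nonzero element of $\mathcal{F}$.

Let $B\subset B_L$ have more than $dNL^{N-1}$ points. No nonzero element of $\mathcal{F}$ vanishes on $B$. Hence the linear form
$$F\longmapsto\sum_{\nn\in B_r}\rho_{n_1}\cdots\rho_{n_N}F(\nn)$$
on $\mathcal{F}$ is a $\Q(q)$-linear combination of evaluations at points of $B$. By (\ref{eq:cut}), its value on $\tau_\pm(\Si(\cdot))$ is the coefficient of $t^{\pm dg}$ in $\kappa^N$. This is nonzero and independent of $\Si$. So there is an $M_B$, independent of $\Si$, such that for each sign $\varpi^{M_B}$ does not divide all the numbers $\tau_\pm(\Si(\nn))$, $\nn\in B$.

Choose $M\geq1$ at least as large as each of the finitely many $M_B$. For each sign, $\varpi^M$ divides $\tau_\pm(\Si(\nn))$ for at most $dNL^{N-1}$ points of $B_L$. By Lemma \ref{lem:congruence}, $k=M+4dg$ has the required property.
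\end{proof}

\section{Lie superalgebras and twisting bands}\label{sec:super}

In this section $P$ has type (S). We express it through the Kontsevich integral and compare knotted bands with twisted bands.

\subsection{Kac modules}
We have $\gg=\gg_{-1}\oplus\gg_{\bar0}\oplus\gg_{1}$ with $\dim\gg_{\pm1}=d$. The even part is $\gg_{\bar0}=\gg_0\oplus\C\zeta$, where $\gg_0$ is semisimple and $\zeta$ acts on $\gg_{\pm1}$ by $\pm1$. The Killing form of $\gg$ is nondegenerate \cite{Kac}.

Fix a simple $\gg_0$-module $W$. The Kac modules $V=V_a=\Lambda(\gg_{-1})\ot W$, for $a\in\C$, are simple for generic $a$. In a basis independent of $a$, the following holds for both $V$ and $V^*$:
\begin{itemize}
\item $\gg_0$ and $\gg_{-1}$ act by constant matrices;
\item $\gg_1$ acts by matrices of degree at most $1$ in $a$;
\item $\zeta$ acts by a constant matrix plus a multiple of $a\cdot\id$.
\end{itemize}
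The last multiples are opposite for $V$ and $V^*$. So on $X=V\ot V^*$, only the action of $\gg_1$ depends on $a$.

The invariant $P(K)$ of the quantized modules is a Laurent polynomial in $q$ and $t=q^{2a}$. Besides (\ref{eq:bound}), we use the formula
\begin{equation}\label{eq:MMR}
P(K)|_{q=1}=\Delta_K(t)^d
\end{equation}
of \cite[Theorem 1.2]{GLN}, where $\Delta_K$ is the symmetrized Alexander polynomial.

\subsection{The weight system}\label{subs:weights}
Put $q=e^{\hbar/2}$ and $u=\hbar a$, so that $t=e^u$. We regard $\C[[\hbar,u]]$ as a subring of $\C[a][[\hbar]]$. By Geer's theorem \cite{Ge1,Ge2}, $P$ is obtained by applying the weight system of $(\gg,V_a)$ to the Kontsevich integral of the long knot. In particular, the coefficient of $\hbar^iu^j$ in $P$ is a finite type invariant of order at most $i+j$.

We may thus compute $P$ in the Drinfeld category of $\gg$-modules. Let $\Omega\in\gg\ot\gg$ be the Casimir tensor and $C\in U(\gg)$ the Casimir element. The braiding is given by $e^{\hbar\Omega/2}$ and the twist by $e^{\hbar C/2}$. The associator is the exponential of a Lie series in $\hbar\Omega_{12}$ and $\hbar\Omega_{23}$ without linear terms. We read $\lb\Si;\phi_1,\dots,\phi_N\rb$ as a diagonal matrix entry, so that it is defined for arbitrary even matrices $\phi_i$.

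\begin{lemma}\label{lem:integral}
The multilinear form $\lb\Si;-\rb$ has coefficients in $\C[[\hbar,u]]$.
\end{lemma}
\begin{proof}
On two strands colored by $V$ or $V^*$, the tensor $\Omega$ acts as $\pm\gamma a^2\id+\Omega'$. Here $\gamma$ is a constant, the sign is $+$ exactly for equal colors, and $\Omega'$ has degree at most $1$ in $a$. So $\hbar\Omega'$ has entries in the maximal ideal of $\C[[\hbar,u]]$.

The scalar terms disappear from commutators. Hence the associators have entries in $\C[[\hbar,u]]$, and so do the cups and caps, whose normalization is determined by the associator. At the crossings, the scalar terms contribute a total factor $e^{\gamma\hbar a^2\omega/2}$, where $\omega$ is the writhe. This is $1$ for the zero framing.
\end{proof}

For any zero-framed long knot $J'$, the operator $z_{J'}$ is the action of the central element
$$\exp\Big(\sum_{j\geq2}\hbar^jw_j(J')\Big),$$
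where $w_j(J')\in U(\gg)$ is the weight of the degree $j$ part of $\log Z(J')$.

\begin{lemma}\label{lem:degree}
The matrix of $w_j(J')$ on $X$ has degree at most $\lfloor j/2\rfloor$ in $a$.
\end{lemma}
\begin{proof}
Primitive diagrams of degree $j$ are spanned by connected diagrams \cite{BN}. These have at most $j+1$ legs, with equality only for trees. For $j\geq2$, the symmetrization of a tree vanishes by antisymmetry. Hence $w_j(J')$ is a combination of PBW monomials of length at most $j$.

It commutes with $\zeta$, so each monomial has as many factors in $\gg_1$ as in $\gg_{-1}$. Thus it has at most $\lfloor j/2\rfloor$ factors in $\gg_1$, and only these depend on $a$.
\end{proof}

\subsection{Twisting by knotting}
Let $\Theta_k$ be the primitive diagram of degree $k$ made of one chord with $k-1$ bubbles inserted. The weight of a bubble is the ratio of the Killing form to the chosen invariant form, up to sign. Since the Killing form is nondegenerate, the weight of $\Theta_k$ is a nonzero multiple of $C$.

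For $k\geq2$, call a knot $J'$ {\em $k$-special} if $\log Z(J')$ is a nonzero multiple of $\Theta_k$ modulo diagrams of degree $\geq2k-1$. A knot is $2$-special exactly when its Casson invariant is nonzero. So $J=4_1\#4_1$ is $2$-special. We write $\Si_{J'}(\nn)$ for the surface defined like $\Si(\nn)$ with $J'$ in place of $J$. The diagonal matrix with entries $\bs=(s_1,\dots,s_N)$ is denoted $D_{\bs}$.

\begin{proposition}\label{prop:twist}
Let $J'$ be $k$-special and let $\Si$ have Seifert matrix $A$. There are a constant $\beta\neq0$ and a series $\Phi\in\C[[\hbar,u,\bs]]$ such that
$$P(\p\Si_{J'}(\nn))=\Phi(\hbar,u,\hbar^{k-1}\nn)$$
for all $\nn\in\N^N$, and
$$\Phi(0,u,\bs)=\det\Big(t^{1/2}(A+\beta D_{\bs})-t^{-1/2}(A^T+\beta D_{\bs})\Big)^d.$$
\end{proposition}
\begin{proof}
On $X$ we have $\hbar C/2=uY+\hbar Y'$ for constant matrices $Y,Y'$. For $j\geq2k-1$, Lemma \ref{lem:degree} shows that the entries of $\hbar^jw_j(J')$ lie in
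$$\hbar^{\lceil j/2\rceil}\C[\hbar,u]\subset\hbar^k\C[\hbar,u].$$
The only other nonzero term of $\log z_{J'}$ is a nonzero multiple of $\hbar^kC$. Therefore
$$z_{J'}^n=\exp\big(\hbar^{k-1}n\,(\beta uY+\hbar Y'')\big),$$
where $\beta\neq0$ and $Y''$ is a matrix over $\C[[\hbar,u]]$ independent of $n$. Define
$$\Phi=\big\lb\Si;e^{s_1(\beta uY+\hbar Y'')},\dots,e^{s_N(\beta uY+\hbar Y'')}\big\rb.$$
By Lemma \ref{lem:integral} this lies in $\C[[\hbar,u,\bs]]$, and it satisfies the first identity. Moreover $\Phi(0,u,\bs)=\Psi(u,\beta\bs)$, where
$$\Psi(u,\ff)=\big\lb\Si;e^{f_1uY},\dots,e^{f_NuY}\big\rb\big|_{\hbar=0}\ \in\ \C[\ff][[u]].$$

Now $\theta_X\equiv e^{uY}$ modulo $\hbar$. So for $\ff\in\Z^N$, the series $\Psi(u,\ff)$ is the value at $q=1$ of the invariant of the surface obtained by adding $f_i$ full twists to the $i$-th band. That surface has Seifert matrix $A+D_{\ff}$. By (\ref{eq:MMR}),
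$$\Psi(u,\ff)=\det\big(t^{1/2}(A+D_{\ff})-t^{-1/2}(A^T+D_{\ff})\big)^d.$$
The coefficient of each power of $u$ is polynomial in $\ff$ on both sides. Hence the equality holds for all $\ff$.
\end{proof}

\subsection{Extreme coefficients}\label{subs:extreme}
Let $K$ have genus at most $g$. By (\ref{eq:MMR}), $P(K)$ has an exponent $\geq0$ and an exponent $\leq0$. By (\ref{eq:bound}), all its exponents then lie between $-2dg$ and $2dg$. Choose polynomials $\Lambda_\pm$ of degree at most $4dg$ that take the value $1$ at $\pm dg$ and $0$ at the other integers of this interval. Then
$$\tau_\pm(K)=\Lambda_\pm(\p/\p u)P(K)\big|_{u=0}.$$
The right-hand side makes sense for every knot. Let $v_{\pm,i}(K)$ be its coefficient of $\hbar^i$. By Subsection \ref{subs:weights}, $v_{\pm,i}$ is a finite type invariant of order at most $i+4dg$.

\begin{proposition}\label{prop:super}
Let $J'$ be $k$-special and put $i=(k-1)dN$. For every Seifert surface $\Si$ of genus $g$ and each sign, $v_{\pm,i}(\p\Si_{J'}(\nn))$ is a polynomial in $\nn$ of total degree $dN$. Its part of top degree is $\beta^{dN}(n_1\cdots n_N)^d$.
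\end{proposition}
\begin{proof}
Apply $\Lambda_\pm(\p/\p u)$ to Proposition \ref{prop:twist} and set $u=0$. We get
$$\tau_\pm(\Si_{J'}(\nn))=\Phi_\pm(\hbar,\hbar^{k-1}\nn)$$
with $\Phi_\pm\in\C[[\hbar,\bs]]$. As $N$ is even, $\Phi_\pm(0,\bs)=\det(A+\beta D_{\bs})^d$ for both signs.

A monomial of $\Phi_\pm$ of degree $l$ in $\hbar$ and total degree $j$ in $\bs$ contributes to the coefficient of $\hbar^i$ exactly when $l+(k-1)j=(k-1)dN$. This forces $j\leq dN$, with equality only if $l=0$. The part of degree $dN$ of $\det(A+\beta D_{\bs})^d$ is $\beta^{dN}(s_1\cdots s_N)^d$.
\end{proof}

\section{Sharpness of the genus bounds}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:box}}\label{subs:proof1}
We prove the following stronger statement.
\begin{itemize}
\item[$(*)$] For every $L$ there is a $k$ such that, for every $\Si$ of genus $g$, the proportion of $\nn\in B_L$ for which $\Si(\nn)$ is not $k$-sharp is at most $4dg/L$.
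\end{itemize}
In case (A) this is Proposition \ref{prop:ADO}.

In case (S), put $v=v_{+,dN}\cdot v_{-,dN}$. Each factor is a finite type invariant of order at most $6dg$. So a surface with $v(\p\Si)\neq0$ is $(6dg+1)$-sharp. Apply Proposition \ref{prop:super} to the $2$-special knot $J$. It shows that $v(\p\Si(\nn))$ is a nonzero polynomial in $\nn$ of degree $2dN=4dg$. The Schwartz--Zippel lemma gives $(*)$. \qed

\subsection{Proof of Theorem \ref{thm:random}}
(a) Fix $L$, take $k$ as in $(*)$, and work in the quotient of $\SL$ by $C_k$-equivalence. Let $J^{\nn}$ be the trivial string link with $n_i$ copies of $J$ tied in its $i$-th strand. It is central, since local knots slide along strands. Let $\nu$ be the law of $J^{\nn}$ for $\nn$ uniform in $B_L$.

Each $J^{\nn}$ is a product of elements of the support of $\mu$ in this quotient. Since $\mu(1)>0$, we may give these products a common length $\ell_0$. Hence
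$$\mu^{*\ell_0}=\epsilon\nu+(1-\epsilon)\nu'$$
for some $\epsilon>0$ and some probability measure $\nu'$.

Group the steps of the walk into blocks of length $\ell_0$. Sample each block from $\nu$ with probability $\epsilon$, and from $\nu'$ otherwise. Suppose some block is sampled from $\nu$, and condition on everything except the value of the first such block. By centrality, the whole product is $C_k$-equivalent to $SJ^{\nn}$, with $S$ fixed and $\nn$ uniform in $B_L$. So the random knot is $C_k$-equivalent to the boundary of $(\Si\cdot S)(\nn)$. Applying $(*)$ to $\Si\cdot S$, we find
$$\mathrm{Prob}\big(\Si\cdot S_1\cdots S_\ell\text{ is not sharp}\big)\leq\frac{4dg}{L}+(1-\epsilon)^{\lfloor\ell/\ell_0\rfloor}.$$
Let $\ell\to\infty$ and then $L\to\infty$.

\medskip
(b) For $\sigma\in G$ put $F(\sigma)=v(\p(\Si\cdot\sigma))$, with $v$ as in Subsection \ref{subs:proof1}. It suffices to show that $F(S_1\cdots S_\ell)\neq0$ with probability tending to one.

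First, $F$ is not identically zero. The figure-eight knot has two bridges, so it is obtained by inserting a $3$-braid in a zigzag with three strands. After turning the cap and the cup if necessary, this braid is pure, and twisting one strand makes the framing zero. In a longer zigzag, we stack such braids on strands $(1,2,3)$, then $(3,4,5)$, and so on, which gives connected sums. As $b>16dg$, every $\Si(\nn)$ with $\nn\in B_{4dg+1}$ has the form $\Si\cdot\sigma$ with $\sigma\in G$. The nonzero polynomial $v(\p\Si(\nn))$ has degree $4dg$, so it does not vanish on this whole box.

Extend $F$ linearly to $\C[G]$ and let $I$ be the augmentation ideal. The boundary of the bands along a framed pure braid is again a pure braid, so it can be undone by crossing changes. Hence an element of $I^j$ gives a combination of singular knots with $j$ double points. As $v$ has finite type, $F$ vanishes on a power of $I$.

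Let $j$ be minimal with $F(I^{j+1})=0$. If $j=0$, then $F$ is a nonzero constant and we are done. Otherwise, choose $\sigma_1,\dots,\sigma_j\in G$ with
$$F\big((\sigma_1-1)\cdots(\sigma_j-1)\big)\neq0.$$
For any $x_0,\dots,x_j\in G$, the binomial expansion shows that
$$F(x_0\sigma_1^{n_1}x_1\cdots\sigma_j^{n_j}x_j)$$
is a polynomial in $n_1,\dots,n_j$ of degree at most $j$. Since $x_i\equiv1$ modulo $I$, its coefficient of $n_1\cdots n_j$ is the nonzero number above.

Fix $L$ and let $\nu_i$ be the law of $\sigma_i^n$ for $n$ uniform in $\{0,\dots,L-1\}$. As in (a), there are $\ell_0$ and $\epsilon>0$ with $\mu^{*\ell_0}\geq\epsilon\nu_i$ for all $i$. Divide the walk into $j$ consecutive stretches of $\lfloor\ell/(j\ell_0)\rfloor$ blocks each, and a remainder. Sample each block of the $i$-th stretch from $\nu_i$ with probability $\epsilon$.

With probability tending to one, every stretch contains such a block. Condition on everything except the value of the first one in each stretch. By the Schwartz--Zippel lemma, $F$ then vanishes with probability at most $j/L$. Since $L$ is arbitrary, the theorem follows. \qed

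\subsection{Proof of Theorem \ref{thm:dense}}
Apply (ii) of Subsection \ref{subs:Ck} to $C_{2k-1}$-equivalence. It gives a $k$-special knot $J'$. The parts of $\log Z(J')$ of degree $<k$ vanish, so by (ii) again $J'$ has finite order modulo $C_k$-equivalence. A connected sum of copies of $J'$ is still $k$-special. We may therefore assume that $J'$ is $C_k$-equivalent to the unknot.

Every surface $\Si_{J'}(\nn)$ then has the Seifert matrix of $\Si$, and its boundary is $C_k$-equivalent to $\p\Si$. By Proposition \ref{prop:super}, we can choose $\nn$ so that both of its extreme coefficients are nonzero. This gives $\Si'$.

For the last assertion, let $\Si'$ be any sharp surface of genus $g$. Then $P(\p\Si')$ has two nonzero coefficients whose exponents differ by $2dg$. In each of them, choose a nonzero coefficient of a power of $\hbar$. As in Subsection \ref{subs:extreme}, these two numbers are given by finite type invariants on all knots of genus at most $g$. Any $k'$ larger than their orders has the required property. \qed

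\subsection{Additional remarks}
In case (S), the integer $k=6dg+1$ in $(*)$ does not depend on $L$. So in Theorem \ref{thm:random}(a) it is enough that the support of $\mu$ generates $\SL$ modulo $C_{6dg+1}$-equivalence.

All three theorems fail for the Alexander polynomial, which is determined by the Seifert matrix. Each argument shows where it is excluded. As $\ADO_2$, it has $c_1=0$, and the derivative $\psi'(c_1)$ of Lemma \ref{lem:eight} vanishes. As the invariant of $\mathfrak{gl}(1|1)$, it comes from a superalgebra with degenerate Killing form, and $\Theta_k$ no longer yields a nonzero multiple of the Casimir.

\end{document}
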